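\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cs}{\mathscr C}
\newcommand{\Bs}{\mathscr B}
\newcommand{\Fs}{\mathscr F}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}

\title{\bf A Short Proof of the Log-Harnack Inequality for Functional SDEs with Multiplicative Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By steering a controlled process onto the solution, we give a short proof of the log-Harnack inequality of Wang and Yuan for delay equations with multiplicative noise. The delay cancels from the difference of the two processes, and all estimates follow from one It\^o inequality under the original probability. The resulting constants are smaller than the original ones. Random coefficients are covered when they are independent of the noise, and an example shows that this restriction cannot be dropped.
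\end{abstract}

\noindent AMS subject Classification: 60H10, 34K50.\\
Keywords: Log-Harnack inequality, functional solution, delay SDE, strong Feller property, coupling.

\section{Introduction}

The log-Harnack inequality \cite{RW,W10} is a weak form of Wang's dimension-free Harnack inequality \cite{W97} which still yields the strong Feller property and entropy estimates. Coupling by change of measure \cite{ATW} led to Harnack inequalities for delay equations with additive noise in \cite{ERS}, and for equations with multiplicative noise but no delay in \cite{W11}. Wang and Yuan \cite{WY} treated delay and multiplicative noise together. The purpose of this paper is to give a simpler proof of their main result, \cite[Theorem 1.1]{WY}.

Fix $r_0>0$. Write $\Cs=C([-r_0,0];\R^d)$, with uniform norm $\|\cdot\|_\infty$, and let $\Bs_b(\Cs)$ denote the bounded Borel functions on $\Cs$. The segment of a path $X$ at time $t$ is $X_t=X(t+\cdot)\in\Cs$. We study
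\begin{equation}\label{SDE}
\dd X(t)=\{Z(t,X(t))+b(t,X_t)\}\,\dd t+\sigma(t,X(t))\,\dd B(t),
\end{equation}
where $B$ is a $d$-dimensional Brownian motion on a filtered space $(\Omega,\{\Fs_t\}_{t\ge0},\Prob)$ satisfying the usual conditions. The coefficients
\[
Z:[0,\infty)\times\R^d\to\R^d,\quad b:[0,\infty)\times\Cs\to\R^d,\quad
\sigma:[0,\infty)\times\R^d\to\R^d\otimes\R^d
\]
are measurable, and continuous in the space variable. They are non-random until Section 3. So that the equation makes sense, we adopt throughout the usual local integrability convention, which is tacit in \cite{WY}:
\begin{equation}\label{int}
\int_0^n\Big\{\sup_{|x|\le n}|Z(t,x)|+|b(t,0)|+\|\sigma(t,0)\|^2\Big\}\dd t<\infty,\qquad n\ge1.
\end{equation}
Here $\|\cdot\|$ is the operator norm, and $\|\cdot\|_{HS}$ will be the Hilbert--Schmidt norm. The hypothesis of \cite{WY} is the following.

\paragraph{(A)} \emph{The matrices $\sigma(t,x)$ are invertible. For some $K_1,K_2\ge0$, $K_3>0$, $K_4\in\R$, and all $t\ge0$, $x,y\in\R^d$, $\xi,\eta\in\Cs$,}
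\begin{enumerate}
\item[$(A1)$] $|\sigma(t,\eta(0))^{-1}\{b(t,\xi)-b(t,\eta)\}|\le K_1\|\xi-\eta\|_\infty$;
\item[$(A2)$] $\|\sigma(t,x)-\sigma(t,y)\|\le K_2(1\wedge|x-y|)$;
\item[$(A3)$] $\|\sigma(t,x)^{-1}\|\le K_3$;
\item[$(A4)$] $\|\sigma(t,x)-\sigma(t,y)\|_{HS}^2+2\langle x-y,Z(t,x)-Z(t,y)\rangle\le K_4|x-y|^2$.
\end{enumerate}

Apart from basic stochastic calculus, we use only two standard facts on well-posedness under {\bf(A)}.
\begin{enumerate}
\item[(W1)] For any driving Brownian motion and any $\xi\in\Cs$, equation \eqref{SDE} has a global strong solution $X^\xi$ with $X^\xi_0=\xi$. A process starting from $\xi$ which solves \eqref{SDE} up to a stopping time equals $X^\xi$ up to that time. The law of $X^\xi$ does not depend on the underlying space. (See e.g.\ \cite[Section 3]{MS} and \cite[Section 4]{SWY}; the last assertion is the Yamada--Watanabe theorem.)
\item[(W2)] Let $F(t,x)$, $0\le t<s$, be a progressively measurable random drift, continuous in $x$, which satisfies $(A4)$ in place of $Z$. Suppose $\int_0^t\sup_{|x|\le n}|F(r,x)|\,\dd r<\infty$ a.s.\ for $t<s$ and $n\ge1$. Then $\dd X=F(t,X)\,\dd t+\sigma(t,X)\,\dd B$ has a solution on $[0,s)$ from every initial point. (This is a case of Krylov's theorem \cite[Theorem 3.1.1]{PR}; coercivity follows by taking $y=0$ in $(A2)$ and $(A4)$.)
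\end{enumerate}
Put $P_tf(\xi)=\E f(X_t^\xi)$ for $f\in\Bs_b(\Cs)$. When $K_4=0$, the quotient $K_4/(1-\e^{-K_4s})$ is read as $1/s$.

\begin{thm}\label{T}
Assume {\bf(A)} and let $T>r_0$. For all $\xi,\eta\in\Cs$ and $1\le f\in\Bs_b(\Cs)$,
\begin{equation}\label{LH}
P_T\log f(\eta)\le\log P_Tf(\xi)+\tilde H_T(\xi,\eta),
\end{equation}
where
\[
\tilde H_T(\xi,\eta)=\inf_{0<s\le T-r_0}\bigg\{\frac{K_3^2K_4|\xi(0)-\eta(0)|^2}{1-\e^{-K_4s}}
+K_1^2\Big(\frac{r_0}2+s\Big)(1+K_2^2s)\|\xi-\eta\|_\infty^2\bigg\}.
\]
In particular, $P_Tf$ is continuous for every $f\in\Bs_b(\Cs)$.
\end{thm}

In \cite[Theorem 1.1]{WY} the inequality is stated with the infimum, over the same $s$, of
\[
\frac{2K_3^2K_4|\xi(0)-\eta(0)|^2}{1-\e^{-K_4s}}
+K_1^2\Big\{\frac{r_0}2+s(1+K_2^2K_3^2)\Big\}\e^{K_2^2(K_1^2s+8)s}\|\xi-\eta\|_\infty^2 .
\]
Each term of $\tilde H_T$ is at most the corresponding term here, so Theorem \ref{T} implies that bound.

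One point of scope needs comment. The coefficients in \cite{WY} are allowed to be arbitrary progressively measurable random fields, whereas the later account in \cite{SWY} takes them non-random. In the former generality the statement is false. Section 3 gives a counterexample, and extends Theorem \ref{T} to random coefficients independent of $B$.

\medskip

The proof in \cite{WY} and its variants in \cite[Section 3]{SWY} and \cite[Lemma 3.2]{HW} (the latter following \cite[Theorem 4.3.1]{WB}) build a pair $(X,Y)$ under $\Prob$ and estimate it under a Girsanov measure $\Q$. Under $\Q$ the drift of $X-Y$ contains the path-dependent term
\[
\{\sigma(t,X(t))-\sigma(t,Y(t))\}\,\sigma(t,Y(t))^{-1}\{b(t,Y_t)-b(t,X_t)\}.
\]
It is handled by a Gronwall or Bihari argument, whose outcome is fed into a second, weighted estimate. One must also prove that the density is uniformly integrable up to a singular time, and then that the coupling succeeds under $\Q$. We avoid these steps by making the delay cancel under the same measure under which the estimates are made. The difference then satisfies a closed linear inequality. Weighting this inequality gives both the success of the coupling and its cost, and raising it to a suitable power gives the uniform bound.

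Several ingredients are borrowed. The singular drift and the weight in Subsection 2.1 are those of \cite{W11}. Giving both processes the same delay term goes back to \cite{ERS} and is also used in \cite{WY}. Claim {\bf(iii)} below is the easy half of the Bou\'e--Dupuis formula \cite{BD}, and we prove it by the stopping argument of \cite[Proposition 1]{L} and \cite[Theorem A.2]{BKS}. Controlled auxiliary processes are used in a similar spirit in \cite{KS} for delay equations, in \cite{AC} for Harnack inequalities without delay, and in \cite{H} for an asymptotic log-Harnack inequality. What we add is the choice of control \eqref{u}, which removes the term displayed above, and the estimate {\bf(ii)}.

Theorem \ref{T} is proved in Section 2, and random coefficients are discussed in Section 3.

\section{Proof of Theorem \ref{T}}

Fix $s\in(0,T-r_0]$. We may assume $K_2>0$, since {\bf(A)} persists when $K_2$ is increased and the bound is continuous in $K_2$. Let
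\[
\lambda(t)=\frac{K_4}{1-\e^{-K_4(s-t)}},\qquad t\in[0,s).
\]
Then $\lambda>0$ and $\lambda(t)\to\infty$ as $t\uparrow s$. Direct computation and $x\coth x\ge1$ give
\begin{equation}\label{lam}
\lambda'=\lambda^2-K_4\lambda,\qquad
2\lambda(t)-K_4=K_4\coth\frac{K_4(s-t)}2\ge\frac2s ,
\end{equation}
with the obvious reading when $K_4=0$.

Let $Y=X^\eta$. By (W2), there is a process $X$ with $X_0=\xi$ such that, for $t\in[0,s)$,
\begin{equation}\label{X}
\dd X(t)=\big\{Z(t,X(t))+b(t,Y_t)-\lambda(t)(X(t)-Y(t))\big\}\dd t+\sigma(t,X(t))\,\dd B(t).
\end{equation}
Set $X(t)=Y(t)$ for $t\ge s$, so that $X_T=Y_T$. Write $D=X-Y$ and $S=\sup_{t\ge-r_0}|D(t)|^2$. We shall prove

\medskip
\noindent{\bf(i)} $D(t)\to0$ a.s.\ as $t\uparrow s$, and $\displaystyle\E\int_0^s\lambda(t)^2|D(t)|^2\dd t\le\lambda(0)|\xi(0)-\eta(0)|^2$.

\medskip
\noindent{\bf(ii)} $\E S\le(1+K_2^2s)\|\xi-\eta\|_\infty^2$.

\medskip
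\noindent By {\bf(i)}, $X$ is continuous. Define the control
\begin{equation}\label{u}
u(t)=\sigma(t,X(t))^{-1}\big\{b(t,Y_t)-b(t,X_t)-1_{\{t<s\}}\lambda(t)D(t)\big\}.
\end{equation}
By $(A1)$ and $(A3)$, $|u|$ is at most $K_1\sqrt S+K_3\lambda|D|$ on $[0,s)$ and at most $K_1\sqrt S$ on $[s,s+r_0]$. It vanishes afterwards. So {\bf(i)} and {\bf(ii)} yield
\begin{equation}\label{cost}
\frac12\,\E\int_0^T|u(t)|^2\dd t\le K_3^2\lambda(0)|\xi(0)-\eta(0)|^2
+K_1^2\Big(s+\frac{r_0}2\Big)(1+K_2^2s)\|\xi-\eta\|_\infty^2 .
\end{equation}
Moreover, on $[0,T]$,
\begin{equation}\label{ctrl}
\dd X(t)=\{Z(t,X(t))+b(t,X_t)\}\,\dd t+\sigma(t,X(t))\{\dd B(t)+u(t)\,\dd t\}.
\end{equation}
Indeed, this is \eqref{X} before time $s$, and the equation for $Y$ after time $s$. The two pieces join because $X$ is continuous and all the integrals converge on $[0,T]$, by {\bf(A)}, \eqref{int} and \eqref{cost}. From \eqref{ctrl} we shall deduce

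\medskip
\noindent{\bf(iii)} $\displaystyle\E\log f(X_T)\le\log P_Tf(\xi)+\frac12\,\E\int_0^T|u(t)|^2\dd t$.

\medskip
\noindent As $X_T=Y_T$, the left side is $P_T\log f(\eta)$. Hence \eqref{LH} follows from {\bf(iii)} and \eqref{cost}.

For the continuity assertion, let $0\le g\le1$ be measurable and $\varepsilon\in(0,1]$. Apply \eqref{LH} to $f=\e^{\varepsilon g}\le1+\varepsilon g+\varepsilon^2$ and use $\log(1+x)\le x$. Since $\tilde H_T$ is symmetric, this gives
\[
|P_Tg(\eta)-P_Tg(\xi)|\le\varepsilon+\varepsilon^{-1}\tilde H_T(\xi,\eta).
\]
Let $\eta\to\xi$ and then $\varepsilon\to0$. It remains to verify the three claims.

\subsection{Proof of (i)}

Let $\Sigma(t)=\sigma(t,X(t))-\sigma(t,Y(t))$. The delay terms of $X$ and $Y$ are equal, so on $[0,s)$
\[
\dd D=\{Z(t,X(t))-Z(t,Y(t))-\lambda D\}\,\dd t+\Sigma\,\dd B .
\]
For $p\ge1$ the function $|x|^{2p}$ is $C^2$. It\^o's formula, $(A4)$ and the bound $|\Sigma^*D|\le K_2|D|^2$ from $(A2)$ give
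\begin{equation}\label{Ito}
\dd|D|^{2p}\le p\,\big\{K_4-2\lambda+2(p-1)K_2^2\big\}|D|^{2p}\,\dd t+\dd M_p ,
\end{equation}
where $M_p(t)=2p\int_0^t|D|^{2p-2}\langle D,\Sigma\,\dd B\rangle$ is a continuous local martingale on $[0,s)$.

Take $p=1$. By \eqref{lam} we have $\lambda'+\lambda(K_4-2\lambda)=-\lambda^2$, and therefore
\[
\lambda(t)|D(t)|^2+\int_0^t\lambda^2|D|^2\,\dd r\le N(t):=\lambda(0)|D(0)|^2+\int_0^t\lambda\,\dd M_1,\qquad t<s.
\]
The local martingale $N$ is thus non-negative, hence a supermartingale. So $\sup_{t<s}N(t)<\infty$ a.s., and $|D(t)|^2\le N(t)/\lambda(t)\to0$ as $t\uparrow s$. The integral bound follows from $\E N(t)\le N(0)$ by monotone convergence.

\subsection{Proof of (ii)}

Now take $p=1+(K_2^2s)^{-1}$. Then $2(p-1)K_2^2=2/s$, so the drift in \eqref{Ito} is non-positive by \eqref{lam}. Thus $|D|^{2p}$ is dominated on $[0,s)$ by the non-negative local martingale $|D(0)|^{2p}+M_p$. Put $a=\|\xi-\eta\|_\infty^2$, and note that $|D|^2\le a$ on $[-r_0,0]$ and $D=0$ on $[s,\infty)$. The maximal inequality for non-negative supermartingales gives $\Prob(S>r)\le(a/r)^p$ for $r>a$. Consequently
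\[
\E S\le a+\int_a^\infty\Big(\frac ar\Big)^p\dd r=a+\frac a{p-1}=(1+K_2^2s)\,a .
\]

\subsection{Proof of (iii)}

Let $\tau_n=T\wedge\inf\{t\ge0:\int_0^t|u|^2\dd r\ge n\}$ and
\[
R_n=\exp\bigg[-\int_0^{\tau_n}\langle u,\dd B\rangle-\frac12\int_0^{\tau_n}|u|^2\dd t\bigg].
\]
Since $\int_0^{\tau_n}|u|^2\dd t\le n$, Girsanov's theorem applies: $B^n(t)=B(t)+\int_0^{t\wedge\tau_n}u\,\dd r$ is a Brownian motion under the equivalent probability $\Q_n=R_n\Prob$. Let $X^n$ be the solution of \eqref{SDE} driven by $B^n$ with $X^n_0=\xi$. By (W1) and \eqref{ctrl}, we have $\E[R_nf(X^n_T)]=P_Tf(\xi)$, and $X^n=X$ on $[0,\tau_n]$. Jensen's inequality under $\Prob$, together with $\log f\ge0$, gives
\begin{align*}
\log P_Tf(\xi)&\ge\E\log f(X_T^n)+\E\log R_n\\
&\ge\E\big[1_{\{\tau_n=T\}}\log f(X_T)\big]-\frac12\,\E\int_0^T|u|^2\dd t .
\end{align*}
By \eqref{cost}, $\Prob(\tau_n=T)\to1$. Letting $n\to\infty$ proves {\bf(iii)}, and with it Theorem \ref{T}. \qed

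\section{Random coefficients}

In this section $Z,b,\sigma$ may depend on $\omega$ in a progressively measurable way. We suppose that \eqref{int} and {\bf(A)} hold almost surely, with non-random constants $K_1,\dots,K_4$, and we keep the definition $P_tf(\xi)=\E f(X_t^\xi)$.

\begin{prp}
\begin{enumerate}
\item[$(1)$] If $(Z,b,\sigma)$ is independent of $B$, then Theorem \ref{T} remains true.
\item[$(2)$] Without independence, $P_T$ need not be strong Feller for a given $T>r_0$, and \eqref{LH} may fail with every finite function in place of $\tilde H_T$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) Conditionally on the coefficients, $B$ is still a Brownian motion and $X^\xi$ solves the equation with frozen coefficients. (The solution is the limit in probability of its Euler approximations \cite[Section 3]{MS}, which are measurable functions of the coefficients and of $B$.) Hence $P_Tf(\xi)=\E[P_T^\omega f(\xi)]$, where $P_T^\omega$ belongs to the frozen equation. Theorem \ref{T} and Jensen's inequality give
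\[
P_T\log f(\eta)\le\E\log P_T^\omega f(\xi)+\tilde H_T(\xi,\eta)\le\log P_Tf(\xi)+\tilde H_T(\xi,\eta).
\]
Continuity of $P_Tf$ follows from this inequality as before.

(2) We use the Brownian bridge. Take $d=1$, $\sigma=1$, $b=0$ and
\[
Z(t,x)=-1_{\{t<1\}}I(t),\qquad I(t)=\int_0^t\frac{\dd B(r)}{1-r}.
\]
Then {\bf(A)} holds with $K_1=K_2=K_4=0$ and $K_3=1$, and \eqref{int} holds a.s.\ because $\E|I(t)|\le(1-t)^{-1/2}$. For $t<1$ the solution is $X^\xi(t)=\xi(0)+(1-t)I(t)$, which has mean $\xi(0)$ and variance $t(1-t)$. By continuity, $X^\xi(1)=\xi(0)$ a.s.

Let $T=1+r_0$ and $f_n(\zeta)=1+n1_{\{\zeta(-r_0)>0\}}$. Then $P_Tf_n(\xi)=1+n1_{\{\xi(0)>0\}}$ is discontinuous. For $\xi(0)\le0<\eta(0)$ we also have
\[
P_T\log f_n(\eta)-\log P_Tf_n(\xi)=\log(1+n)\to\infty. \qedhere
\]
\end{proof}

The obstruction is that a Girsanov transformation changes the joint law of the noise and of coefficients that depend on it. The identity $\E[R_nf(X_T^n)]=P_Tf(\xi)$ is then lost, as is its counterpart in \cite{WY}.

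\begin{thebibliography}{99}

\bibitem{AC} J. M. Altschuler, S. Chewi, \emph{Shifted composition I: Harnack and reverse transport inequalities}, arXiv:2311.14520.

\bibitem{ATW} M. Arnaudon, A. Thalmaier, F.-Y. Wang, \emph{Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below}, Bull. Sci. Math. 130 (2006), 223--233.

\bibitem{BD} M. Bou\'e, P. Dupuis, \emph{A variational representation for certain functionals of Brownian motion}, Ann. Probab. 26 (1998), 1641--1659.

\bibitem{BKS} O. Butkovsky, A. Kulik, M. Scheutzow, \emph{Generalized couplings and ergodic rates for SPDEs and other Markov models}, Ann. Appl. Probab. 30 (2020), 1--39; arXiv:1806.00395.

\bibitem{ERS} A. Es-Sarhir, M.-K. von Renesse, M. Scheutzow, \emph{Harnack inequality for functional SDEs with bounded memory}, Electron. Commun. Probab. 14 (2009), 560--565.

\bibitem{H} Y. Hamaguchi, \emph{Exponential ergodicity and finite-dimensional approximation for Markovian lifts of stochastic Volterra equations}, arXiv:2603.03268.

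\bibitem{HW} X. Huang, F.-Y. Wang, \emph{Functional SPDE with multiplicative noise and Dini drift}, Ann. Fac. Sci. Toulouse Math. (6) 26 (2017), 519--537.

\bibitem{KS} A. Kulik, M. Scheutzow, \emph{Well-posedness, stability, and sensitivities for stochastic delay equations: a generalized coupling approach}, arXiv:1808.06050.

\bibitem{L} J. Lehec, \emph{Representation formula for the entropy and functional inequalities}, Ann. Inst. Henri Poincar\'e Probab. Stat. 49 (2013), 885--899; arXiv:1006.3028.

\bibitem{MS} S. Mehri, M. Scheutzow, \emph{A stochastic Gronwall lemma and well-posedness of path-dependent SDEs driven by martingale noise}, ALEA Lat. Am. J. Probab. Math. Stat. 18 (2021), 193--209; arXiv:1908.10646.

\bibitem{PR} C. Pr\'ev\^ot, M. R\"ockner, \emph{A Concise Course on Stochastic Partial Differential Equations}, Lecture Notes in Math. 1905, Springer, 2007.

\bibitem{RW} M. R\"ockner, F.-Y. Wang, \emph{Log-Harnack inequality for stochastic differential equations in Hilbert spaces and its consequences}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 13 (2010), 27--37.

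\bibitem{SWY} J. Shao, F.-Y. Wang, C. Yuan, \emph{Harnack inequalities for stochastic (functional) differential equations with non-Lipschitzian coefficients}, Electron. J. Probab. 17 (2012), no. 100, 1--18.

\bibitem{W97} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds}, Probab. Theory Related Fields 109 (1997), 417--424.

\bibitem{W10} F.-Y. Wang, \emph{Harnack inequalities on manifolds with boundary and applications}, J. Math. Pures Appl. 94 (2010), 304--321.

\bibitem{W11} F.-Y. Wang, \emph{Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds}, Ann. Probab. 39 (2011), 1449--1467.

\bibitem{WB} F.-Y. Wang, \emph{Harnack Inequalities for Stochastic Partial Differential Equations}, Springer, 2013.

\bibitem{WY} F.-Y. Wang, C. Yuan, \emph{Harnack inequalities for functional SDEs with multiplicative noise and applications}, Stochastic Process. Appl. 121 (2011), 2692--2710. Statements are quoted from the version of December 2010, arXiv:1012.5688.

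\end{thebibliography}
\end{document}
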